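\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\X{\mathcal X}
\def\Xloc{\mathcal X_{\rm loc}}
\def\dv{\operatorname{div}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Pohozaev's theorem for the fractional Laplacian\\ on domains with an edge and on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We prove that the purely critical Dirichlet problem for $\Ds$, $s\in(0,1)$, has no nontrivial solution, of any sign, on strictly star-shaped domains with an edge, such as convex polytopes and wedges. The same holds on generic smooth star-shaped domains and on generic compact perturbations of a half-space.}

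\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 35R11; 35B33; 35B60.
\end{abstract}

\section{Introduction}

We are concerned with solutions of arbitrary sign to the problem
\begin{equation}\label{eq:P}
\Ds u=|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in\widetilde{\mathcal D}^s(\Omega),
\end{equation}
on star-shaped domains $\Omega\subset\R^n$, bounded or not. Throughout the paper
$$
n\ge2,\qquad s\in(0,1),\qquad p=2^*_s=\frac{2n}{n-2s}.
$$
The operator $\Ds$ is the Fourier multiplier with symbol $|\xi|^{2s}$. The space $\widetilde{\mathcal D}^s(\Omega)$ consists of the functions $u\in L^p(\R^n)$ that vanish a.e. outside $\Omega$ and satisfy $\langle\Ds u,u\rangle<\infty$. The equation is tested against $\mathcal C_0^\infty(\Omega)$.

Musina and Nazarov \cite{MN} studied the best constant in the Hardy--Sobolev inequality
$$
\langle\Ds u,u\rangle-\lambda\int_{\R^n_+}x_1^{-2s}u^2\,dx\ge S\,\|u\|_p^2,\qquad u\in\widetilde{\mathcal D}^s(\R^n_+),
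$$
on the half-space $\R^n_+=\{x=(x_1,x')\,|\,x_1>0\}$. They showed that it is achieved if $n\ge4s$ and $\lambda$ lies strictly between $0$ and the Hardy constant, and that it is not achieved if $\lambda\le0$. At the borderline $\lambda=0$ the Euler--Lagrange equation is (\ref{eq:P}). The absence of minimizers leads to the stronger question whether (\ref{eq:P}) has any nontrivial solution, on a half-space or on a star-shaped domain.

For $s=1$ the answer is negative, by the theorems of Pohozaev \cite{Po} and of Esteban and Lions \cite{EL}. An integral identity shows that the normal derivative of $u$ vanishes, and unique continuation then gives $u=0$.

For $s\in(0,1)$ the first step is due to Ros-Oton and Serra \cite{RS}. On a bounded, strictly star-shaped $\mathcal C^{1,1}$ domain their identity gives $u/d^s=0$ on $\partial\Omega$, where $d$ is the distance to the boundary. This excludes positive solutions; see also Fall and Weth \cite{FW}. The second step, however, breaks down, because near a smooth boundary a solution may behave like $d^{1+s}$. Dipierro, Soave and Valdinoci \cite{DSV} discuss the Hopf lemma in this setting. Whether sign-changing solutions can be ruled out is recorded as an open problem in \cite{MSS}, see also \cite{HS}, and on half-spaces their absence is taken as a hypothesis in \cite{BSY}. We know of no bounded domain in dimension $n\ge2$ on which (\ref{eq:P}) had been shown to have only the trivial solution.

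To state our results we need some terminology. An open set $\Omega$ is {\em star-shaped with respect to a ball} $B$ if it contains every segment joining a point of $B$ to a point of $\Omega$. All convex domains are of this type. A {\em wedge} of opening $\alpha\in(0,2\pi)$ is a set congruent to
$$
\{(r\cos t,r\sin t)~|~r>0,\ |t|<\alpha/2\}\times\R^{n-2}.
$$
We write $\Omega_j\to G$ if every compact subset of $G$ is eventually contained in $\Omega_j$ and every compact subset of $\R^n\setminus\overline G$ is eventually disjoint from $\Omega_j$. We say that $\Omega$ {\em has an edge} if, for some $x_0\in\partial\Omega$ and some sequence $r_j\searrow0$, the sets $(\Omega-x_0)/r_j$ converge to a wedge of opening $\alpha\ne\pi$. One such point is enough, and the faces need not be flat or smooth.

\begin{Theorem}\label{T:edge}
Assume that $\Omega$ is star-shaped with respect to a ball and has an edge. Then (\ref{eq:P}) has only the trivial solution.
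\end{Theorem}

\begin{Corollary}\label{C:examples}
Problem (\ref{eq:P}) has only the trivial solution on
\begin{itemize}
\item[$i)$] every convex polytope, and every wedge other than a half-space;
\item[$ii)$] every product $\Omega_1\times\Omega_2$ of convex domains $\Omega_i\subsetneq\R^{n_i}$, $n_1+n_2=n$;
\item[$iii)$] every planar convex domain whose boundary is not of class $\mathcal C^1$.
\end{itemize}
\end{Corollary}

Our second theorem deals with smooth domains. Fix $k\in\{1,2,\dots,\infty\}$, and let $\mathcal G$ be one of the following Baire spaces, endowed with the $\mathcal C^k$ topology:
\begin{itemize}
\item[$(a)$] the positive functions $g\in\mathcal C^k(\mathbb S^{n-1})$, with $\Omega_g=\{r\omega~|~\omega\in\mathbb S^{n-1},\ 0\le r<g(\omega)\}$;
\item[$(b)$] the functions $g\in\mathcal C^k(\R^{n-1})$ that vanish outside the unit ball, with $\Omega_g=\{x_1>g(x')\}$.
\end{itemize}
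In both cases $\Omega_g$ is star-shaped with respect to a ball.

\begin{Theorem}\label{T:generic}
The set of all $g\in\mathcal G$ such that (\ref{eq:P}) has a nontrivial solution on $\Omega_g$ is meagre in $\mathcal G$.
\end{Theorem}

In particular, there are smooth uniformly convex domains arbitrarily close to a ball, and arbitrarily small smooth bumps on a half-space, that carry no solution. Neither theorem restricts the energy, the symmetry or the nodal set of the solutions. They do not decide the question for every star-shaped domain, and the ball and the half-space themselves are not covered.

\medskip

The proofs are in Section \ref{S:proofs}. We first show that every solution is stationary under all deformations of space, including those that move $\partial\Omega$. This replaces the Pohozaev identity and needs no boundary regularity. The argument is in the spirit of the difference quotient method of Savar\'e \cite{Sa}.

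Stationarity makes Almgren's frequency almost monotone at boundary points, as it does in segregation problems \cite{TT}. For the fractional frequency we follow Caffarelli and Silvestre \cite{CS} and Fall and Felli \cite{FF}, from whom we take the treatment of the critical term. De Luca, Felli and Vita \cite{DFV} developed it at smooth boundary points.

The main step toward Theorem \ref{T:edge} is a Liouville theorem: a wedge admits no homogeneous stationary profile unless it is a half-space. It rests on separation of variables in sphero-conal coordinates, which Kraus and Levine \cite{KL} used for diffraction by cones. An analogous phenomenon in scattering theory is that ``corners always scatter'' \cite{BPS}.

For Theorem \ref{T:generic} we show that finitely many linear functionals of a solution determine a suitable piece of $\partial\Omega$, in a H\"older continuous way. We conclude by counting dimensions, as in the theory of attractors \cite{La}. Section \ref{S:remarks} collects some remarks and open problems.

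\bigskip
\noindent{\bf Notation.}
{\small We put $a=1-2s$, $X=(x,y)\in\R^n\times(0,\infty)$ and $d\mu=y^a\,dX$. By $B_r(x)$ we denote a ball in $\R^n$, and by $B_r^+(x)$, $S_r^+(x)$ the upper half-ball and half-sphere centered at $(x,0)$. The center is omitted when it is $0$ or is understood.

The Hilbert space $\X$ is the completion of $\mathcal C_0^\infty(\R^n\times[0,\infty))$ in the norm $\|U\|^2=\int|\nabla U|^2d\mu$. We write $U\in\Xloc$ if $\int_{B_r^+}(|\nabla U|^2+U^2)\,d\mu<\infty$ for all $r$. Traces on $\{y=0\}$ are denoted by the corresponding lower case letters, and $\X(\Omega)=\{U\in\X\,|\,u=0\text{ a.e. outside }\Omega\}$.

We use the trace inequalities (see \cite[Section 2]{FF})
\begin{equation}\label{eq:trace}
\|u\|_p\le c\,\|U\|,\qquad
\|u\|^2_{L^p(B_r)}\le c\Big(\int_{B_r^+}|\nabla U|^2d\mu+\frac1r\int_{S_r^+}y^aU^2\Big).
\end{equation}
The expression in parentheses is the square of an equivalent norm on the weighted Sobolev space over $B_r^+$. That space embeds compactly in $L^2(B_r^+,\mu)$, in $L^2(S_r^+,y^a)$ and in $L^2(B_r)$. The letter $c$ stands for positive constants that depend on $n$ and $s$ only, while $C$ may depend on other data.}

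\section{Proofs}\label{S:proofs}

Let $u$ solve (\ref{eq:P}), where $\Omega$ is star-shaped with respect to a ball. By \cite{CS}, a positive multiple of $u$, still denoted by $u$, is the trace of a function $U\in\X(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int\nabla U\cdot\nabla V\,d\mu=\eps\int_{\R^n}|u|^{p-2}uv\,dx
\end{equation}
with $\eps=1$, whenever $V\in\X$ and $v$ has compact support in $\Omega$. Dilating $V$ and cutting it off, we see that (\ref{eq:weak}) holds for all $V\in\X(\Omega)$. We call $U$ a solution as well.

Let $\xi=(\xi_x,\xi_y)$ be a smooth, compactly supported vector field on $\R^{n+1}$ with $\xi_y(x,0)=0$. Put
$$
\mathcal S(\xi)=\int\Big[|\nabla U|^2\Big(\dv\xi+a\frac{\xi_y}{y}\Big)-2\nabla U\cdot D\xi\,\nabla U\Big]d\mu-\frac{2\eps}p\int_{\R^n}|u|^p\dv_x\xi_x\,dx .
$$
We say that $U\in\Xloc$ is a {\em stationary solution} in an open set $\Omega$, with coefficient $\eps\ge0$, if
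\begin{itemize}
\item $u=0$ a.e. outside $\Omega$;
\item (\ref{eq:weak}) holds for all compactly supported $V\in\X(\Omega)$;
\item $\mathcal S(\xi)=0$ for all fields $\xi$ as above.
\end{itemize}
If $\eps=0$ we call $U$ a {\em stationary profile}. In that case $\mathcal S(\xi)=0$ also for compactly supported Lipschitz fields with $\xi_y\equiv0$, by mollification.

\begin{Lemma}\label{L:stationary}
If $\Omega$ is star-shaped with respect to a ball, then every solution is stationary.
\end{Lemma}

\proof
Let the ball be $B_\rho(0)$. By linearity we may assume that $|\xi|<\rho$. For small $t>0$ put
$$
\Psi_t(X)=(1+t)X+t\xi(X),\qquad U_t=U\circ\Psi_t,\qquad W=U_t-U .
$$
A point $x\in\R^n$ lies on the segment joining $\Psi_t(x)$ to $-\xi(x)\in B_\rho$. Hence $\Psi_t(x)\in\Omega$ implies $x\in\Omega$, and $W\in\X(\Omega)$. Also $\|W\|\to0$ as $t\to0$.

Let $J(V)=\frac12\|V\|^2-\frac1p\|v\|_p^p$. A change of variables gives
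$$
J(U_t)-J(U)=-\frac t2\Big[(n-2s)\big(\|U\|^2-\|u\|_p^p\big)+\mathcal S(\xi)\Big]+O(t^2)=-\frac t2\,\mathcal S(\xi)+O(t^2),
$$
because $\|U\|^2=\|u\|_p^p$. On the other hand, testing (\ref{eq:weak}) with $W$ we get, for small $t$,
$$
J(U_t)-J(U)\ge\frac12\|W\|^2-c\int\big(|u|^{p-2}w^2+|w|^p\big)dx\ge\frac14\|W\|^2-C\|w\|^2_{L^2(B_R)} .
$$
Here we have split $|u|^{p-2}$ into a function with small $L^{n/2s}$ norm and a bounded function supported in a large ball $B_R$.

The trace map $\X\to L^2(B_R)$ is compact. By Ehrling's lemma, the last term is therefore at most $\frac14\|W\|^2+C'\|w\|^2_{H^{-1}(B_R)}$. Moving $\Psi_t$ onto the test function, we find $\|w\|_{H^{-1}(B_R)}=O(t)$. Thus $J(U_t)-J(U)\ge-Ct^2$, and $\mathcal S(\xi)\le0$. The same applies to $-\xi$.
\QED

For a stationary solution $U$ and $x\in\R^n$ we define
\begin{gather*}
H(x,r)=\int_{S_r^+(x)}y^aU^2,\qquad D(x,r)=\int_{B_r^+(x)}|\nabla U|^2d\mu,\qquad
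\sigma(x,r)=\eps\|u\|^{p-2}_{L^p(B_r(x))},\\
I(x,r)=D(x,r)-\eps\int_{B_r(x)}|u|^p,\qquad N(x,r)=\frac{rI(x,r)}{H(x,r)} .
\end{gather*}
Translations, dilations and multiplication by nonzero constants map stationary solutions to stationary solutions. They change the coefficient $\eps$, but they preserve $N$ and $\sigma$ on corresponding balls.

\begin{Lemma}\label{L:frequency}
There are $\sigma_0,c_0>0$, depending on $n$ and $s$ only, with the following property. If $U\ne0$ is a stationary solution and $\sigma(x,r_0)\le\sigma_0$, then for $r\in(0,r_0]$ we have $H>0$,
\begin{equation}\label{eq:doubling}
D+\frac Hr\le2(1+N)\frac Hr,\qquad \frac d{dr}\log\big(r^{-n-a}H\big)=\frac{2N}r,
\end{equation}
and $(1+N)e^{c_0\sigma}$ is nondecreasing in $r$. In particular $N(x,0+)\in[-1,\infty)$ exists.

If $\eps=0$ and $N(x,\cdot)\equiv\gamma$, then $U$ is homogeneous of degree $\gamma$ about $(x,0)$.
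\end{Lemma}

\proof
Take $x=0$. Use $V=\zeta(|X|)U$ in (\ref{eq:weak}) and $\xi=\zeta(|X|)X$ in $\mathcal S$, and let $\zeta$ tend to the indicator function of $[0,r]$. For a.e. $r$ we obtain
$$
I=\int_{S_r^+}y^aU\partial_rU,\qquad
rI'=(n-2s)I+2r\int_{S_r^+}y^a(\partial_rU)^2-r\sigma'\|u\|^2_{L^p(B_r)} .
$$
The first identity gives $H'=\frac{n+a}rH+2I$.

By (\ref{eq:trace}) we have $D-I=\sigma\|u\|^2_{L^p(B_r)}\le c\,\sigma(D+H/r)$. Hence $D+H/r\le2(I+H/r)$ if $\sigma_0$ is small. Suppose that $H(r)=0$. Testing (\ref{eq:weak}) with the restriction of $U$ to $B_r^+$ we get $I(r)=0$, so $U=0$ in $B_r^+$. This is impossible, since $U$ is real analytic in $\{y>0\}$. Thus (\ref{eq:doubling}) holds. Finally,
$$
N'=\frac{2r}{H^2}\Big(H\int_{S_r^+}y^a(\partial_rU)^2-I^2\Big)-\frac{r\sigma'}H\|u\|^2_{L^p(B_r)}\ge-c_0\sigma'(1+N)
$$
by the Cauchy--Schwarz inequality, (\ref{eq:trace}) and (\ref{eq:doubling}). If $\eps=0$ and $N\equiv\gamma$, then equality holds in the Cauchy--Schwarz inequality, and $r\partial_rU=\gamma U$.
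\QED

\begin{Lemma}\label{L:blowup}
Let $G$ be a wedge, possibly a half-space, and let $U_j$ be stationary solutions in $\Omega_j\to G$. Assume that $H_j(0,1)=1$ and that
$$
\sigma_j(0,r)\to0,\qquad N_j(0,r)\to\gamma\in\R\qquad\text{for every }r>0 .
$$
Then a subsequence of $U_j$ converges strongly in $\Xloc$ to a nonzero stationary profile in $G$, homogeneous of degree $\gamma$.
\end{Lemma}

\proof
By Lemma \ref{L:frequency} the sequence is bounded in $\Xloc$. Let $U$ be a weak limit. By compactness of traces, $H(0,1)=1$ and $u=0$ a.e. outside $G$. For $v$ supported in $B_r$ we have
$$
\eps_j\int|u_j|^{p-1}|v|\le\sigma_j(0,r)\,\|u_j\|_{L^p(B_r)}\|v\|_p\to0,
\qquad \eps_j\int_{B_r}|u_j|^p\to0 .
$$
Hence $U$ satisfies (\ref{eq:weak}) with $\eps=0$ for compactly supported $V$ whose trace is supported inside $G$. Translating $V$ along the bisector of $G$, we extend this to all compactly supported $V\in\X(G)$.

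Now let $\zeta\ge0$ be a cut-off function. Test the equation for $U_j$ with $\zeta U_j$, and the equation for $U$ with $\zeta U$. We get
$$
\int\zeta|\nabla U_j|^2d\mu=-\int U_j\nabla U_j\cdot\nabla\zeta\,d\mu+o(1)\ \longrightarrow\ -\int U\nabla U\cdot\nabla\zeta\,d\mu=\int\zeta|\nabla U|^2d\mu .
$$
So the convergence is strong. It follows that $U$ is stationary and that $N(0,\cdot)\equiv\gamma$, and Lemma \ref{L:frequency} gives the homogeneity.
\QED

The next lemma is the heart of Theorem \ref{T:edge}. It imposes no sign condition and no bound on the degree.

\begin{Lemma}\label{L:wedge}
Let $n=2$ and let $G$ be a wedge of opening $\alpha\neq\pi$ with vertex at the origin. Then every homogeneous stationary profile in $G$ vanishes.
\end{Lemma}

\proof
Write the profile as $U=r^\gamma w(\omega)$, where $\omega$ belongs to the upper hemisphere $S^+\subset\R^3$, and put $\nu=\gamma(\gamma+1+a)$. Then $w$ lies in the kernel of the form
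$$
Q(w)=\int_{S^+}y^a\big(|\nabla w|^2-\nu w^2\big).
$$
Its domain consists of the functions of finite energy that vanish on the part of the equator outside $G$.

\medskip\noindent{\em Step 1: coordinates.}
For $\kappa\in(0,1)$ and $(\theta,\phi)\in(0,\pi)^2$ put
$$
e=\sqrt{1-\kappa\cos^2\theta},\qquad \tilde e=\sqrt{1-(1-\kappa)\cos^2\phi},\qquad
\Lambda=\kappa\sin^2\theta+(1-\kappa)\sin^2\phi .
$$
The sphero-conal map
$$
\Phi_\kappa(\theta,\phi)=(x_1,x_2,y)=(\tilde e\cos\theta,\ e\cos\phi,\ \sin\theta\sin\phi)
$$
is a diffeomorphism of the open square onto $S^+$. In these coordinates the metric is $\Lambda\,(e^{-2}d\theta^2+\tilde e^{-2}d\phi^2)$. The boundary of the square is mapped onto the equator, and the side $\theta=0$ onto the arc $\{x_1\ge\sqrt\kappa\}$.

Since $\alpha\ne\pi$, we can rotate $G$ and fix $\kappa=\cos^2(\alpha/2)\in(0,1)$ so that this arc is the section of $\overline G$ if $\alpha<\pi$, and of $\R^2\setminus G$ if $\alpha>\pi$. The boundary conditions are then as follows:
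\begin{itemize}
\item if $\alpha<\pi$: natural on $\theta=0$, Dirichlet on the other three sides;
\item if $\alpha>\pi$: Dirichlet on $\theta=0$, natural on the other three sides.
\end{itemize}
In the new coordinates $Q$ becomes
\begin{equation}\label{eq:tensor}
Q_\kappa=q\otimes\tilde m+m\otimes\tilde q,
\end{equation}
where
\begin{align*}
q(f)&=\int_0^\pi\!\sin^a\theta\Big(e f'^2-\frac{\nu\kappa\sin^2\theta}{e}f^2\Big)d\theta,
& m(f)&=\int_0^\pi\!\frac{\sin^a\theta}{e}f^2\,d\theta,\\
\tilde q(g)&=\int_0^\pi\!\sin^a\phi\Big(\tilde e g'^2-\frac{\nu(1-\kappa)\sin^2\phi}{\tilde e}g^2\Big)d\phi,
&\tilde m(g)&=\int_0^\pi\!\frac{\sin^a\phi}{\tilde e}g^2\,d\phi .
\end{align*}
The Dirichlet condition on at least one side gives a Poincar\'e inequality in the square. Hence the domain of $Q$ coincides with the natural domain of the tensor sum (\ref{eq:tensor}).

The Sturm--Liouville problems for $(q,m)$ and $(\tilde q,\tilde m)$ have discrete spectrum. Each endpoint is a regular singular point, with exponents $0$ and $2s$ and with even expansions in the distance $t$ to the endpoint. So an eigenfunction is a {\em nonzero} multiple of
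\begin{equation}\label{eq:ends}
1+O(t^2)\ \text{ at a natural endpoint},\qquad t^{2s}(1+O(t^2))\ \text{ at a Dirichlet endpoint}.
\end{equation}
These expansions can be differentiated. In particular the eigenvalues are simple. Assuming $w\ne0$, we infer from (\ref{eq:tensor}) that
\begin{equation}\label{eq:sum}
w=\sum_{j=1}^\ell f_j(\theta)g_j(\phi),\qquad \ell\ge1,
\end{equation}
where $f_j$ and $g_j$ are eigenfunctions with eigenvalues $h_j$ and $-h_j$, and the numbers $h_j$ are distinct.

\medskip\noindent{\em Step 2: stationarity.}
Consider the tangent field $\Xi=(\partial_\kappa\Phi_\kappa)\circ\Phi_\kappa^{-1}$ on $S^+$. Its $y$-component is zero. Its other Cartesian components are smooth functions of $\cos\theta$ and $\cos\phi$, and these two functions have bounded gradients on $S^+$. Hence $\Xi$ is Lipschitz. A direct computation gives its coordinate components:
$$
\Xi^\theta=-\frac{\sin\theta\cos\theta\cos^2\phi}{2\Lambda},\qquad
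\Xi^\phi=\frac{\sin\phi\cos\phi\cos^2\theta}{2\Lambda}.
$$
Differentiating the pulled-back metric, with $\nu$ and the function on the square held fixed, we get
$$
T(w):=\partial_\kappa Q_\kappa(w)=\int_{S^+}y^a\Big[(|\nabla w|^2-\nu w^2)\dv\Xi-2\nabla w\cdot\nabla\Xi\,\nabla w\Big].
$$
Take $\xi=r\zeta(r)\Xi(\omega)$ with $\zeta\in\mathcal C^\infty_0(0,\infty)$. Then $\dv\xi=\zeta\dv\Xi$ and
$$
\nabla U\cdot D\xi\,\nabla U=r^{2\gamma-2}\big(\zeta\,\nabla w\cdot\nabla\Xi\,\nabla w+\gamma r\zeta'\,w\,\Xi\cdot\nabla w\big).
$$
We integrate the last term by parts, both on $S^+$ and in $r$, and find $\mathcal S(\xi)=T(w)\int r^{2\gamma+a}\zeta\,dr$. Therefore $T(w)=0$.

For $i\ne j$ all four numbers $q(f_i,f_j)$, $m(f_i,f_j)$, $\tilde q(g_i,g_j)$, $\tilde m(g_i,g_j)$ vanish. Hence
$$
Q_\kappa(f_ig_i,f_jg_j)=q(f_i,f_j)\,\tilde m(g_i,g_j)+m(f_i,f_j)\,\tilde q(g_i,g_j)
$$
has a double zero at our value of $\kappa$. So the cross terms in $T(w)$ disappear, and
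\begin{equation}\label{eq:diagonal}
0=T(w)=\sum_{j=1}^\ell T(f_jg_j).
\end{equation}

\medskip\noindent{\em Step 3: all terms in (\ref{eq:diagonal}) have the same strict sign.}
Let $z=f_jg_j$. Since $\dv(y^a\nabla z)=-\nu y^az$ and $\Xi\cdot\nabla y=0$, the integrand of $T(z)$ is the divergence of
$$
y^a\big[(|\nabla z|^2-\nu z^2)\,\Xi-2(\Xi\cdot\nabla z)\nabla z\big].
$$
By (\ref{eq:ends}), this field has no flux through compact parts of the open sides $\phi=0$ and $\phi=\pi$. Thus $T(z)=F(\pi-)-F(0+)$, where
$$
F(\theta)=\int_0^\pi y^a\Big[\Big(\frac{\tilde e}{e}z_\phi^2-\frac e{\tilde e}z_\theta^2-\frac{\nu\Lambda}{e\tilde e}z^2\Big)\Xi^\theta-\frac{2e}{\tilde e}z_\theta z_\phi\,\Xi^\phi\Big]d\phi .
$$
Let $t$ and $\tau$ be the distances from $\theta$ and $\phi$ to $\{0,\pi\}$. Then $\Lambda$ is comparable to $t^2+\tau^2$. By (\ref{eq:ends}), each of the four terms in the integrand is
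$$
O\big(t^{\min\{2s,\,2-2s\}}\,\tau^{-|1-2s|}\big),
$$
and gives no contribution in the limit, with just one exception in each case. The exception occurs as $\theta\to0$, at the two corners where the boundary condition changes type.

If $\alpha<\pi$, it is the term containing $z_\phi^2$. Near each of the two corners it is asymptotic to a negative multiple of
$$
\frac{t^{2-2s}\,\tau^{2s-1}}{\kappa t^2+(1-\kappa)\tau^2}.
$$
If $\alpha>\pi$, it is the term containing $z_\theta^2$. Near each corner it is asymptotic to a positive multiple of
$$
\frac{t^{2s}\,\tau^{1-2s}}{\kappa t^2+(1-\kappa)\tau^2}.
$$
The integrals of these two expressions over $\tau\in(0,\infty)$ are finite, positive and independent of $t$, and they concentrate at $\tau=0$ as $t\to0$.

We conclude that $T(f_jg_j)>0$ for all $j$ if $\alpha<\pi$, and $T(f_jg_j)<0$ for all $j$ if $\alpha>\pi$. This contradicts (\ref{eq:diagonal}).
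\QED

\noindent{\bf Proof of Theorem \ref{T:edge}.}
Let $U$ be a nonzero solution. It is stationary by Lemma \ref{L:stationary}. Let $x_0$ and $r_j$ be as in the definition of an edge. By Lemma \ref{L:frequency}, we can apply Lemma \ref{L:blowup} to suitable multiples of $U((x_0,0)+r_jX)$. We obtain a nonzero stationary profile $V$, homogeneous of some degree $\gamma$, in a wedge $G=G_0\times\R^{n-2}$ of opening $\alpha\neq\pi$.

If $n>2$ we use Federer's dimension reduction. Take $z\ne0$ in $\{0\}\times\R^{n-2}$, and let $V_r$ be the multiple of $V((z,0)+rX)$ normalized as in Lemma \ref{L:blowup}. Euler's identity for $V$ gives
$$
z\cdot\nabla_xV_r=r\,(\gamma V_r-X\cdot\nabla V_r).
$$
So a subsequence of $V_r$ converges, as $r\to0$, to a nonzero homogeneous stationary profile in $G$ which is constant in the direction $z$. Invariances gained earlier are preserved by this procedure.

After $n-2$ steps we reach a profile that depends on $(x_1,x_2,y)$ only. Using test functions and vector fields of product form, we see that it is a stationary profile in $G_0\subset\R^2$. This contradicts Lemma \ref{L:wedge}.
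\QED

\noindent{\bf Proof of Corollary \ref{C:examples}.}
All the listed domains are convex, except for the wedges of opening $\alpha>\pi$. Those are star-shaped with respect to a small ball centered on the bisector.

In case $i)$ the existence of an edge is evident. The dilations of a convex domain about a boundary point converge to its tangent cone, which is a half-space at almost every boundary point. In case $ii)$ we take such a point on each $\partial\Omega_i$ and get a wedge of opening $\pi/2$. In case $iii)$ the tangent cone at some point is an angle smaller than $\pi$.
\QED

In a half-space there do exist stationary profiles. We need the one-dimensional ones. Write $(x_1,y)=r(\cos\vartheta,\sin\vartheta)$ and put
$$
Z_j=r^{s+j}(1+\cos\vartheta)^sP_j(\cos\vartheta),\qquad j=0,1,2,\dots,
$$
where $P_j$ are the Jacobi polynomials for the weight $(1-t)^{-s}(1+t)^s$.

\begin{Lemma}\label{L:flat}
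A nonzero homogeneous stationary profile in $\R^n_+$ that depends on $(x_1,y)$ only is a multiple of $Z_j$ for some $j\ge1$.
\end{Lemma}

\proof
Write the profile as $r^\gamma w(\vartheta)$. Then $-w''-a\cot\vartheta\,w'=\gamma(\gamma+a)w$, with the natural condition at $0$ and the Dirichlet condition at $\pi$. The substitution $w=(1+t)^sP(t)$, $t=\cos\vartheta$, turns this into Jacobi's equation
$$
(1-t^2)P''+2(s-t)P'+\big[\gamma(\gamma+a)-s(1-s)\big]P=0 .
$$
Since the Jacobi polynomials are complete, $P$ is a multiple of some $P_j$, and $\gamma=s+j$ or $\gamma=s-1-j$. The second value is excluded because the energy is locally finite.

It remains to check that $Z_0=(r+x_1)^s$ is not stationary. Take $\xi=\zeta(r)\psi(x')e_1$, where $\zeta$ is a nonincreasing cut-off function and $\psi\ge0$. The integrand of $\mathcal S(\xi)$ equals
$$
\psi\,\zeta'(r)\big(|\nabla Z_0|^2\cos\vartheta-2\partial_1Z_0\,\partial_rZ_0\big)=-\psi\,\zeta'(r)\,\frac{2s^2Z_0^2}{r(r+x_1)},
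$$
so that $\mathcal S(\xi)>0$.
\QED

The bound $j\ge1$ has the following consequence: the difference of two stationary solutions in nearby domains cannot concentrate near the gap between the two boundaries.

\begin{Lemma}\label{L:two}
For any $\Gamma\ge2$ there are $A_0\ge8$ and $C_1>0$ such that for each $A\ge A_0$ one can find $\eta\in(0,\min\{\sigma_0,\frac1{2A}\})$ with the following property.

Let $\delta>0$, $\gamma\in[-1,\Gamma]$, and let $U^i\ne0$ be stationary solutions in $\Omega^i$, $i=1,2$. Assume that
\begin{itemize}
\item[$i)$] in the ball $B_{\delta/\eta}$ we have $\Omega^i=\{x_1>h^i(x')\}$, where $h^i$ is $\eta$-Lipschitz, $h^1(0)=0$ and $|h^2(0)|=\delta$;
\item[$ii)$] $\sigma^i(x,r)\le\eta$ and $|N^i(x,r)-\gamma|\le\eta$ for all $x\in\partial\Omega^i\cap B_{\delta/\eta}$ and $r\le\delta/\eta$.
\end{itemize}
Then
\begin{equation}\label{eq:two}
\sum_{i=1}^2\int_{B_{8\delta}^+}\Big(|\nabla U^i|^2+\frac{|U^i|^2}{\delta^2}\Big)d\mu\le\frac{C_1}{A^n}\int_{B_{A\delta}^+}|\nabla(U^1-U^2)|^2d\mu .
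\end{equation}
\end{Lemma}

\proof
By scaling we take $\delta=1$. We first consider the model pairs
\begin{equation}\label{eq:model}
U^1=b_1Z_j,\qquad U^2=b_2Z_j(\cdot\mp e_1),\qquad 1\le j\le\Gamma,\quad b_1^2+b_2^2=1 .
\end{equation}
For these the left-hand side of (\ref{eq:two}) is bounded by a constant depending on $\Gamma$. Fix a closed ball $K\subset B_1^+\cap\{y>0\}$. By homogeneity and Taylor's formula, the integral on the right is at least
$$
A^{n+2j}\int_K\Big|(b_1-b_2)\nabla Z_j\pm\frac{b_2}A\nabla\partial_1Z_j+O(A^{-2})\Big|^2d\mu .
$$
The fields $\nabla Z_j$ and $\nabla\partial_1Z_j$ are nonzero, analytic and homogeneous of different degrees, so they are linearly independent on $K$. For large $A$ the last expression is therefore at least $C^{-1}A^{n+2j-2}\ge C^{-1}A^n$. We choose $A_0$ and $C_1$ so that (\ref{eq:two}) holds with strict inequality for all model pairs and all $A\ge A_0$.

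Fix $A$, and suppose that (\ref{eq:two}) fails for a sequence of pairs with $\eta\to0$. We may assume that the numbers $\gamma$ converge and that $h^2(0)$ has a fixed sign. Apply Lemma \ref{L:blowup} to each $U^i$, normalized at the boundary point $(h^i(0),0)$. We obtain nonzero stationary profiles in the corresponding half-spaces.

By $ii)$ and strong convergence, these profiles have the same constant frequency at {\em every} boundary point. So they are homogeneous, of the same degree, about every boundary point. Subtracting two Euler identities shows that they do not depend on $x'$. By Lemma \ref{L:flat} they are multiples of $Z_j$ and $Z_j(\cdot\mp e_1)$, with the same index $j\in[1,\Gamma]$.

Thus, after multiplying each pair by a suitable constant, a subsequence converges strongly to a model pair (\ref{eq:model}). This contradicts the strict inequality.
\QED

\noindent{\bf Proof of Theorem \ref{T:generic}.}
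Let $\Sigma$ be $\mathbb S^{n-1}$ in case $(a)$ and the open unit ball of $\R^{n-1}$ in case $(b)$. For $\omega\in\Sigma$ let $x_g(\omega)$ be the point of $\partial\Omega_g$ over $\omega$. All solutions on $\Omega_g$ are stationary by Lemma \ref{L:stationary}.

\medskip\noindent{\em Step 1: compactness.}
Cover $\X$ by countably many closed balls $\mathcal B$ of a small radius $\delta_0=\delta_0(n,s)$. Let $g_j\to g$, and let $U_j\in\mathcal B$ be nonzero solutions on $\Omega_{g_j}$. A subsequence converges weakly to a solution $U\in\mathcal B$ on $\Omega_g$. Since $\|U_j\|^2=\|u_j\|_p^p$ and $\|U\|^2=\|u\|_p^p$, the Brezis--Lieb lemma gives
$$
\|U_j-U\|^2=\|u_j-u\|_p^p+o(1)\le c\,\delta_0^{p-2}\|U_j-U\|^2+o(1).
$$
So the convergence is strong. Moreover $U\ne0$, because $\|U_j\|\ge c$ by (\ref{eq:trace}).

\medskip\noindent{\em Step 2: a countable family of closed sets.}
For each integer $\Gamma\ge2$ we fix $A=A(\Gamma)\ge A_0$ so large that $c_*C_1/A\le1/16$, where $c_*=c_*(n,s)$ is the constant in (\ref{eq:cutoff}) below. Let $\eta=\eta(\Gamma)$ be given by Lemma \ref{L:two}.

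Consider data consisting of a ball $\mathcal B$, an integer $\Gamma\ge2$, rational numbers $\gamma\in[-1,\Gamma]$ and $r_0>0$, and a set $\Sigma'$ from a countable base of open subsets of $\Sigma$. Let $\mathcal F$ be the set of $g\in\mathcal G$ such that $\Omega_g$ carries a nonzero solution $U\in\mathcal B$ with
\begin{equation}\label{eq:pinch}
\sigma(x,r)\le\eta,\qquad|N(x,r)-\gamma|\le\eta\qquad\text{for all }x\in x_g(\Sigma'),\ 0<r\le r_0 .
\end{equation}
By Step 1 and Lemma \ref{L:frequency}, the set $\mathcal F$ is closed.

We claim that $g$ belongs to one of these sets whenever $\Omega_g$ carries a nonzero solution. Let $\gamma_*\ge-1$ be the infimum of $N(x,0+)$ over $x\in x_g(\Sigma)$. Fix $\Gamma>\gamma_*+2$, and choose $x_0\in x_g(\Sigma)$ with $N(x_0,0+)<\gamma_*+\eta/4$. If $r_0$ is small and $x\in x_g(\Sigma)$ is close to $x_0$, then $\sigma(x,r_0)$ is as small as we please and $N(x,r_0)<\gamma_*+\eta/3$. The monotonicity of $(1+N)e^{c_0\sigma}$ gives $|N(x,r)-\gamma_*|\le\eta/2$ for $r\le r_0$, and the claim follows.

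It remains to show that each $\mathcal F$ has empty interior.

\medskip\noindent{\em Step 3: comparison of two solutions.}
Suppose that $g_0$ is an interior point of $\mathcal F$. Place the origin at a point of $x_{g_0}(\Sigma')$ and rotate the axes. For a small $\rho<r_0$, in the ball $B_{4\rho}$ the domain is $\{x_1>h_0(x')\}$, with $|\nabla h_0|\le\eta/4$, and its boundary lies over a compact subset of $\Sigma'$.

Take any number $M$ of linearly independent functions $\varphi_i\in\mathcal C^\infty_0(\{|x'|<\rho\})$, and replace $h_0$ by
$$
h_z=h_0+\sum_{i=1}^Mz_i\varphi_i .
$$
We let $z$ range in a closed ball of $\R^M$ so small that the perturbed domains $\Omega^z$ belong to $\mathcal F$, their boundaries in $B_{4\rho}$ still lie over $\Sigma'$, and
$$
|\nabla(h_z-h_0)|\le\eta/4,\qquad|h_z-h_0|\le\eta\rho/2 .
$$
For each $z$ we choose a solution $U_z\in\mathcal B$ on $\Omega^z$ that satisfies (\ref{eq:pinch}).

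Fix $z\ne z'$ and put $W=U_z-U_{z'}$, $\delta(x')=|h_z(x')-h_{z'}(x')|$. The function $\delta$ is $\eta$-Lipschitz and $\delta\le\eta\rho$. Whenever $\delta(\bar x')>0$, Lemma \ref{L:two} applies at the point $\bar x=(h_z(\bar x'),\bar x')$ with the scale $\delta(\bar x')$. It gives
\begin{equation}\label{eq:local}
\int_{B^+_{8\delta(\bar x')}(\bar x)}\Big(|\nabla W|^2+\frac{W^2}{\delta(\bar x')^2}\Big)d\mu\le\frac{2C_1}{A^n}\int_{B^+_{A\delta(\bar x')}(\bar x)}|\nabla W|^2d\mu .
\end{equation}
Define
$$
\chi(X)=\zeta\Big(\frac{|(x_1-h_z(x'),\,y)|}{\delta(x')}\Big)\quad\text{if }\delta(x')>0,\qquad\chi(X)=0\quad\text{otherwise},
$$
where $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. This function is locally Lipschitz in $\{y>0\}$, with $|\nabla\chi|\le c/\delta(x')$. Its trace equals $1$ on the symmetric difference of $\Omega^z$ and $\Omega^{z'}$.

We multiply (\ref{eq:local}) by $\delta(\bar x')^{1-n}$ and integrate over $\{\delta(\bar x')>0\}$. Since $A\eta\le\frac12$, the numbers $\delta(x')$ and $\delta(\bar x')$ are comparable whenever $X$ belongs to one of the two half-balls. A point $X$ with $\chi(X)\neq0$ belongs to the half-ball on the left for all $\bar x'$ with $|\bar x'-x'|<\delta(x')$. Any point $X$ belongs to the half-ball on the right only if $|\bar x'-x'|<2A\delta(x')$. By Fubini's theorem, $\chi W\in\X$ and
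\begin{equation}\label{eq:cutoff}
\|\chi W\|^2\le c_*\,A^{n-1}\,\frac{C_1}{A^n}\,\|W\|^2\le\frac1{16}\|W\|^2 .
\end{equation}

The function $(1-\chi)W$ belongs to both $\X(\Omega^z)$ and $\X(\Omega^{z'})$. We use it to test both equations and subtract. If $U_*$ is the center of $\mathcal B$ and $\delta_0$ is small, we obtain
\begin{align*}
\frac34\|W\|^2&\le\int\nabla W\cdot\nabla\big((1-\chi)W\big)\,d\mu
\le(p-1)\int(|u_z|+|u_{z'}|)^{p-2}w^2dx\\
&\le\frac14\|W\|^2+c\int|u_*|^{p-2}w^2dx .
\end{align*}
The last integral is a compact quadratic form on $\X$, because $|u_*|^{p-2}\in L^{n/2s}(\R^n)$. Hence the last term is at most $\frac14\|W\|^2+C\|\Pi W\|^2$, where $\Pi$ is an orthogonal projection of finite rank $d$ that depends only on $\mathcal B$. Consequently
\begin{equation}\label{eq:finite}
\|U_z-U_{z'}\|\le C\,\|\Pi U_z-\Pi U_{z'}\| .
\end{equation}

\medskip\noindent{\em Step 4: counting dimensions.}
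Let $t=\max\delta$, so that $t\ge C^{-1}|z-z'|$, and let $\bar x$ be the point of $\partial\Omega^z$ over a maximum point of $\delta$. By Step 1 and Lemma \ref{L:frequency}, the value $H(\bar x,r_0)$ for $U_z$ is bounded below by a positive constant independent of $z$ and $\bar x$. From (\ref{eq:doubling}) and (\ref{eq:pinch}) we get $H(\bar x,r)\ge C^{-1}r^{n+a+2\Gamma+2}$ for $r\le r_0$. Now (\ref{eq:two}) gives
$$
\|U_z-U_{z'}\|^2\ge\frac{C^{-1}}{t^2}\int_0^tH(\bar x,r)\,dr\ge C^{-1}t^{2L},\qquad 2L=n+a+2\Gamma+1 .
$$
Together with (\ref{eq:finite}), this shows that
$$
\|\Pi U_z-\Pi U_{z'}\|\ge C^{-1}|z-z'|^{L}.
$$
For small $\tau$, the ball of parameters contains at least $C^{-1}\tau^{-M}$ points at mutual distance at least $\tau$. Their images are $C^{-1}\tau^L$-separated and lie in a bounded subset of a $d$-dimensional space. Letting $\tau\to0$, we obtain $M\le Ld$. But $L$ and $d$ depend only on the data defining $\mathcal F$, while $M$ is arbitrary. This contradiction completes the proof.
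\QED

\section{Additional remarks and problems}\label{S:remarks}

In the local case $s=1$, a solution with zero Cauchy data on an open piece of a smooth boundary is trivial, whatever the shape of that piece. For $s\in(0,1)$ the profiles $Z_j$, $j\ge1$, show that there is no such local obstruction at a flat point. Lemma \ref{L:wedge} says that the obstruction reappears as soon as the boundary is folded, by any angle. In its proof, the half-space corresponds to the value $\kappa=0$, at which the sphero-conal coordinates degenerate.

\medskip

Problem (\ref{eq:P}) is invariant under the Kelvin transform, and points have zero capacity. So our results extend to M\"obius images of the domains considered. For instance, (\ref{eq:P}) has only the trivial solution in the exterior of any convex polytope. Indeed, an inversion centered inside the polytope maps its exterior, with the point at infinity added, onto a bounded domain that has an edge and is star-shaped with respect to a ball. For the same reason, the following problem is the same for the half-space and for the ball.

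\bigskip
\noindent{\bf Problem 1.} {\em Let $n\ge2$. Does (\ref{eq:P}) have a nontrivial solution on $\R^n_+$?}
\bigskip

By Corollary \ref{C:examples} and Theorem \ref{T:generic}, such a solution would not survive folding the half-space, nor a generic smooth local deformation of its boundary.

Lemma \ref{L:blowup} holds, with the same proof, when $G$ is any open convex cone. A negative answer to the next question would therefore extend part $iii)$ of Corollary \ref{C:examples} to all dimensions.

\bigskip
\noindent{\bf Problem 2.} {\em Let $n\ge3$. Can an open convex cone, other than a half-space or $\R^n$, carry a nonzero homogeneous stationary profile?}

\end{document}
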